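\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbf D}
\newcommand{\ba}{\mathbf a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\Oi}{O_{\mathrm{iso}}}
\newcommand{\Op}{O_{\prec}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
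\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Characterization of the anisotropic local law]{Necessary and sufficient conditions for the anisotropic local law for sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K=\frac1N\sum_{i=1}^Nx_ix_i^*\in\R^{n\times n}$, where $n\asymp N$ and the $x_i$ are independent and centered, with common covariance $\Sigma$ and polynomial norm moments. Ma and Misiakiewicz (2026) proved the optimal anisotropic local law for the linearized resolvent on regular spectral domains, provided that all quadratic forms of the columns concentrate at the Frobenius scale. We determine exactly which column distributions obey this law. It holds if and only if linear marginals are of subpolynomial size, the columns satisfy a thin-shell estimate in the metric of the deterministic equivalent, and an explicit kernel on the sample space has a spectral gap at least $N^{-o(1)}$ wherever $\Im m$ is polynomially small, $m$ being the limiting Stieltjes transform. The last condition is automatic in the bulk. No regularity of the limiting density is assumed, so cusps and small gaps are covered.

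The proof adds the columns one at a time and follows a two-resolvent kernel, viewed as an operator on $L^2$ of the column law, through an approximate Riccati equation. For the converse, we show that a slow mode of the kernel forces fluctuations larger than the law permits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}

Consider a data matrix $X=[x_1,\dots,x_N]\in\R^{n\times N}$ with $n\asymp N$, whose columns are independent, have mean zero, and share a covariance $\Sigma$. Write $K=N^{-1}XX^*$, $\widetilde K=N^{-1}X^*X$ and $R(z)=(K-z)^{-1}$. Let $m(z)$ be the Stieltjes transform of the deformed Marchenko--Pastur law of $\widetilde K$ \cite{MP67}. The \emph{anisotropic local law} states that, for deterministic unit vectors $u,v$ and $z=E+i\eta$ with $\eta\ge N^{-1+\tau}$,
\begin{equation}\label{eq:intro-law}
 |u^*(R(z)-\Pi(z))v|\prec\Psi(z):=\sqrt{\frac{\Im m(z)}{N\eta}}+\frac1{N\eta},\qquad \Pi(z):=-(z+zm(z)\Sigma)^{-1},
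\end{equation}
together with the same bound for the other blocks of the linearized resolvent. The symbol $\prec$ allows a factor $N^\eps$ and an exceptional event of probability $N^{-D}$.

For columns that are linear images of vectors with independent entries, the law is due to Bloemendal, Erd\H os, Knowles, Yau and Yin \cite{BEKYY14} when $\Sigma=I$, and to Knowles and Yin \cite{KY17} in general. Fan, Ma, Paquette and Wang \cite{FMPW26} replaced independence of the entries by the hypothesis
\begin{equation}\label{eq:QF}
 |x_i^*Ax_i-\Tr\Sigma A|\prec\|A\|_F\qquad\text{for all deterministic }A
\end{equation}
and a condition on higher cumulants. Ma and Misiakiewicz \cite{MM26} then proved that \eqref{eq:QF} suffices by itself on regular spectral domains.

Hypothesis \eqref{eq:QF} asks every quadratic form to concentrate as well as it would for a Gaussian vector. It fails by a power of $N$ for simple mixtures and for tensor products. Some hypothesis is certainly needed, which leads to the question studied here: \emph{for exactly which column distributions does the anisotropic local law hold?}

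\subsection{Main contributions}

We give a complete answer on every domain where $\Re z\asymp1$ and $\Pi(z)$ is bounded. Let $\mu$ be the average of the laws of the columns, put $P(z)=(\Sigma+1/m(z))^{-1}$, and let $1-\gamma(z)$ be the top of the spectrum of the kernel $N^{-1}|x^*P(z)x'|^2$, compressed to mean-zero functions in $L^2(\mu)$.

\begin{theorem}[Informal]\label{thm:informal}
The anisotropic local law for the linearized resolvent holds on a domain $\bD$ if and only if, uniformly in $i$, in unit vectors $u$, and in $z\in\bD$,
\[
 |u^*x_i|\prec1,\qquad |x_i^*P(z)x_i-\Tr\Sigma P(z)|\prec\sqrt N,\qquad \gamma(z)+\Im m(z)\ge N^{-o(1)}.
\]
\end{theorem}

The statement is most transparent for $\Sigma=I$. In the bulk, the law then holds exactly when $|u^*x_i|\prec1$ and $\big||x_i|^2-n\big|\prec\sqrt n$, so only one quadratic form has to concentrate. On a domain that reaches a soft edge there is one further requirement,
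\[
 \Var_\mu(x^*Ax)\le(1-N^{-o(1)})\,n\,\|A\|_F^2\qquad\text{for all real symmetric }A.
\]
This allows variances almost $n$ times larger than \eqref{eq:QF} does.

The sufficiency half contains the main theorem of \cite{MM26} and needs none of its assumptions on the shape of the density. The necessity half shows that the hypothesis on the columns cannot be weakened any further.

\subsection{Technical contribution}

We pass from $\Pi$ to $R$ through resolvents $G_k$ in which the first $k$ columns are present and the others are replaced by a multiple of $\Sigma$. The increments of $u^*G_ku$ consist of a martingale, which is controlled by linear marginals, and a drift involving $T(x)=N^{-1}x^*(G_k-\Pi)x$. Without \eqref{eq:QF}, the only available bound on $T$ is the anisotropic law itself, applied to the independent vector $x$. This circular estimate loses a constant factor on every dyadic scale.

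To remove the loss we regard $T$ as an element of $L^2$ of the column law. Its drift is generated by the operator with kernel $N^{-1}(x^*G_kx')^2$. The noise in the evolution of this kernel is not small in Hilbert--Schmidt norm, but it \emph{is} small in operator norm. The kernel therefore solves a Riccati equation approximately, and it is small on mean-zero functions. Constant functions form the only unstable direction, and there a Gr\"onwall estimate with constant $1+o(1)$ is enough. This is why the shape of the density plays no role.

For the converse, we correlate the self-consistent equation with a linear statistic of the columns. A slow mode of the kernel then produces an error that exceeds $\Psi$ at a mesoscopic height.

\subsection{Related work}

\emph{Dependent coordinates.} Global laws under a law of large numbers for quadratic forms appear in \cite{BZ08}, with a converse in \cite{Yas16} and tensor models in \cite{BVZ21}. Entrywise local laws under large deviation bounds for linear and quadratic forms go back to \cite{PY14}. Edge universality under quadratic-form concentration was recently proved in \cite{CL26,MFM26}. Ma, Yu and Zhou \cite{MYZ26} allow the lengths of the columns to fluctuate and prove an anisotropic law at the right edge around a \emph{random} equivalent. For columns of constant length their hypothesis is again \eqref{eq:QF}. We keep the deterministic equivalent $\Pi$ throughout.

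\emph{Dynamical methods.} A martingale interpolation that exchanges columns for a multiple of $\Sigma$ was used by Cheng and Montanari \cite{CM24} for ridge regression. It is a discrete form of the characteristic flow \cite{SW19,CES24}, and following several resolvents along such a flow is an idea from \cite{CES24}. A related whole-column resampling is used in \cite{MYZ26}, where it is credited to Henheik and Knowles. The restriction to $N\eta\Im m\ge N^\nu$, and its removal by monotonicity, are taken from \cite{MM26}.

\emph{Stability operators.} A spectral gap of the variance matrix is a familiar sufficient condition at the edge for Wigner-type matrices \cite{EKYY13}. Our kernel plays the part of the saturated self-energy operator of \cite{AEK19}. For cusps of correlated Hermitian matrices, see \cite{EHR24}.

\subsection{Organization}

The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:flow} and~\ref{sec:two} treat one and two resolvents along the interpolation. Sufficiency is proved in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}.

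\section{Model and main results}\label{sec:main}

\subsection{Notation and stochastic domination}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for operator norms and $L^2$ norms, and $\av A=N^{-1}\Tr A$. The constants $c,C>0$ depend only on the constants in the assumptions. The relation $Y\prec\lambda$, also written $Y=\Op(\lambda)$, means that $\mathbb P(|Y|>N^\eps\lambda)\le C_{\eps,D}N^{-D}$ for all $\eps,D>0$, uniformly in all parameters. For deterministic $Y$ it means $|Y|\le C_\eps N^\eps\lambda$. An event has \emph{overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$.

\subsection{Assumptions}

\begin{assumption}\label{ass:1}
We have $c\le n/N\le C$, $\|\Sigma\|\le C$ and $\av\Sigma\ge c$.
\end{assumption}

\begin{assumption}\label{ass:2}
The columns $x_i\in\R^n$ are independent, with $\E x_i=0$, $\E x_ix_i^*=\Sigma$, and $\E|x_i|^p\le N^{C_p}$ for each $p\ge1$.
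\end{assumption}

These are the standing assumptions of \cite{MM26} with \eqref{eq:QF} deleted and with singular $\Sigma$ allowed. The law of $x_i$ is denoted by $\mu_i$, and $\mu=\mu_0:=N^{-1}\sum_{i=1}^N\mu_i$.

\subsection{The deformed Marchenko--Pastur law}

For $z\in\C^+$, let $m=m(z)$ be the unique solution in $\C^+$ of
\begin{equation}\label{eq:MP}
 z=-\frac1m+\av{\Sigma(1+m\Sigma)^{-1}}.
\end{equation}
It is the Stieltjes transform of a probability measure on $[0,\infty)$. Define $\Pi$ and $\Psi$ by \eqref{eq:intro-law}, and let $P=P(z)=(\Sigma+1/m)^{-1}=-zm\Pi$.

\begin{defi}
Fix $\tau\in(0,1)$. A nonempty set $\bD\subset\{E+i\eta:c\le E\le C,\ N^{-1+\tau}\le\eta\le1\}$ is \emph{admissible} if $\|\Pi(z)\|\le C$ on $\bD$, and if $E+i\eta\in\bD$ implies $E+i\eta'\in\bD$ for all $\min(\eta,\frac12)\le\eta'\le1$.
\end{defi}

Since $\|\Pi(z)\|\le1/\eta$, every regular domain in the sense of \cite{MM26} is contained in an admissible one. If each eigenvalue of $\Sigma$ has multiplicity at least $cN$, then the whole rectangle is admissible, whatever cusps or small gaps the density has. Indeed, \eqref{eq:chi} below gives $\|\Sigma P\|\le C$, and $P=m(1-\Sigma P)$ with $|m|\asymp1$.

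\subsection{Main theorem}

With $Y=N^{-1/2}X$, put
\[
 \cL(z)=\begin{pmatrix}-zI_n&Y\\Y^*&-I_N\end{pmatrix},\qquad
 \cL(z)^{-1}=\begin{pmatrix}R&RY\\Y^*R&Y^*RY-I_N\end{pmatrix},\qquad \cM(z)=\diag(\Pi,zmI_N).
\]
The lower right block of $\cL^{-1}$ equals $z(\widetilde K-z)^{-1}$. Define the \emph{gap} $\gamma(z)$ by
\begin{equation}\label{eq:gamma}
 1-\gamma(z)=\sup\Big\{\frac1N\iint|x^*P(z)x'|^2f(x)f(x')\,d\mu(x)\,d\mu(x'):\ f\text{ real},\ \int f\,d\mu=0,\ \int f^2d\mu\le1\Big\}.
\end{equation}

\begin{theorem}[Characterization of the anisotropic local law]\label{thm:main}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, and let $\bD$ be admissible. Then
\begin{equation}\label{eq:law}
 \big|U^*(\cL(z)^{-1}-\cM(z))U'\big|\prec\Psi(z),
\end{equation}
uniformly in $z\in\bD$ and in deterministic unit vectors $U,U'\in\C^{n+N}$, if and only if the following three conditions hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
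\item \textup{(Linear marginals)} $|u^*x_i|\prec1$, uniformly in $i$ and in deterministic unit vectors $u$.
\item \textup{(Thin shell)} $|x_i^*P(z)x_i-\Tr\Sigma P(z)|\prec\sqrt N$, uniformly in $i$ and $z\in\bD$.
\item \textup{(Gap)} For every $\eps>0$ and all large $N$, $\ \inf_{z\in\bD}\big(\gamma(z)+\Im m(z)\big)\ge N^{-\eps}$.
\end{enumerate}
In that case, for given $U,U'$, the bound \eqref{eq:law} holds simultaneously for all $z\in\bD$.
\end{theorem}

Let $\Theta=\sup\Var_\mu(x^*Ax)$, the supremum being over real symmetric $A$ with $\|A\|_F=1$.

\begin{coro}\label{cor:main}
Work in the setting of Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Im m\ge c$ on $\bD$, or if $\Theta=o(N)$, then \eqref{eq:law} is equivalent to \textup{(A)} and \textup{(B)}.
\item Hypothesis \eqref{eq:QF} implies \eqref{eq:law} on every admissible domain.
\item Let $\Sigma=I$, and let $\bD$ contain $E_*+iN^{-1+\tau}$ for an edge $E_*=(1\pm\sqrt{n/N})^2\ge c$. Then \eqref{eq:law} holds if and only if \textup{(A)} holds, $\big||x_i|^2-n\big|\prec\sqrt n$, and $1-\Theta/n\ge N^{-\eps}$ for every $\eps>0$ and large $N$.
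\end{enumerate}
\end{coro}

\begin{proof}
Under (A) and (B), we show in \eqref{eq:gamma-lower} that $\gamma\ge-o(1)$, so (C) holds when $\Im m\ge c$. Next, the form in \eqref{eq:gamma} equals $\av{BPBP^*}$ with $B=\int f(x)xx^*d\mu$, and $\sup_f\|B\|_F^2=\Theta$ by duality. Hence $1-\gamma\le\|P\|^2\Theta/N$, which completes (a). Hypothesis \eqref{eq:QF} gives (A) with $A=uu^*$, gives (B) with $A=P$, and gives $\Theta\prec1$. This proves (b). For $\Sigma=I$ we have $1-\gamma=(1-\chi)\Theta/n$, with $\chi$ as in \eqref{eq:chi}. Since $\chi\asymp\Im m\asymp\sqrt\eta$ at $E=E_*$, part (c) follows.
\end{proof}

\subsection{Discussion and examples}

In both examples $\Sigma=I$ and $|x_i|^2=n$, and the $\xi_j$ are independent and uniform on the sphere of radius $\sqrt d$ in $\R^d$.

\begin{example}[Two subspaces]
Let $n=2d$, let $t=t_N\in[0,1]$, and let $\iota$ be an independent random sign. The columns are copies of $x=(\sqrt{1+\iota t}\,\xi_1,\sqrt{1-\iota t}\,\xi_2)$, which satisfies (A). With $J=\diag(I_d,-I_d)$, conditioning on $\iota$ gives
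\[
 \Var(x^*Ax)=t^2(\Tr AJ)^2+O(\|A\|_F^2),
\]
so $\Theta/n=t^2+O(1/n)$. The law therefore holds in the bulk for every $t$, and it holds up to a soft edge if and only if $1-t\ge N^{-o(1)}$. In contrast, $x^*Jx=\iota tn$, so \eqref{eq:QF} requires $t\prec n^{-1/2}$.
\end{example}

\begin{example}[Tensor products]
Fix $r\ge2$, and let $x=\xi_1\otimes\dots\otimes\xi_r$ and $n=d^r$. Integrating out one factor at a time gives (A), and the Efron--Stein inequality gives $\Theta\le C_rd^{r-1}=o(n)$. So \eqref{eq:law} holds on every admissible domain. Here \eqref{eq:QF} fails by a factor $d^{(r-1)/2}$ for $A=e_1e_1^*\otimes I$.
\end{example}

\noindent\emph{Open problems.} We do not treat $z\to0$, or points at which $\Pi$ is unbounded. Also, our proof of necessity uses all blocks of $\cL^{-1}$, and it does not characterize the law for the block $R$ alone.

\section{Notation and preliminaries}\label{sec:prelim}

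From now on $y_i=N^{-1/2}x_i$, and $\E_i$ integrates out $x_i$ only. The variables to which we apply expectations have moments bounded by powers of $N$. Bounds $\prec$ by deterministic quantities of size at least $N^{-C}$ therefore pass through conditional expectations.

For a random complex symmetric matrix $\Delta$, we write $\Delta=\Oi(\lambda)$ if $u^*\Delta u\prec\lambda$ uniformly in deterministic real unit vectors $u$. By polarization and conditioning, it then follows that $u^*\Delta v\prec\lambda|u||v|$ for all complex vectors $u,v$ independent of $\Delta$.

\subsection{Deterministic estimates}

Put $\rho=\Im m$, $\zeta=-1/m$, $b=-zm$ and $s=\av{\Sigma\Pi}$. Then $P=(\Sigma-\zeta)^{-1}=b\Pi$ and $\Pi=(b\Sigma-z)^{-1}$. Equation \eqref{eq:MP} reads
\begin{equation}\label{eq:z-zeta}
 z=\zeta(1-\av{\Sigma P})=\zeta+\av\Sigma-\av{\Sigma^2P}.
\end{equation}
The first form gives $b=1/(1+s)$. The imaginary part of the second gives
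\begin{equation}\label{eq:chi}
 \chi:=\frac\eta{\Im\zeta}=1-\av{\Sigma P\Sigma P^*}\in(0,1].
\end{equation}
Primes refer to a second spectral parameter $z'$.

\begin{lemma}\label{lem:det}
Let $z,z'\in\bD$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $|m|\asymp|b|\asymp1$, $\|P^{\pm1}\|\le C$, $\rho\ge c\eta$ and $\chi\asymp\eta/\rho$. Moreover $-\Im b=|b|^2\Im s\asymp\rho$, $\Im P\ge c\rho$ and $c\eta\le\Im\Pi\le C\rho$.
\item Let $\theta=1-\av{\Sigma P\Sigma P'}$. Then $z'-z=(\zeta'-\zeta)\theta$, $|\theta|\le2$, and $2\Re\theta\ge\chi+\chi'+c|\zeta'-\zeta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:chi} and Cauchy--Schwarz, $\av{\Sigma P}$ and $\av{\Sigma^2P}$ are bounded. Thus \eqref{eq:z-zeta} gives $|\zeta|\asymp1$, and the bounds on $m,b,P^{\pm1},\rho,\chi$ follow. We have $\Im P=(\Im\zeta)PP^*$. The Stieltjes representation gives $\Im b\le0$, so $\Im\Pi=(\eta+|\Im b|\Sigma)\Pi\Pi^*\ge c\eta$, and hence $|\Im b|=|b|^2\Im s\ge c\eta$. Combining this with $|\Im b|=E\rho+\eta\Re m$ yields $|\Im b|\asymp\rho$.

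The identity in (b) comes from \eqref{eq:z-zeta}. The inequalities follow from \eqref{eq:chi} and from
\[
 2\Re\theta=\chi+\chi'+\av{\Sigma^2|P^*-P'|^2},\qquad P^*-P'=(\bar\zeta-\zeta')P^*P',
\]
since $|\bar\zeta-\zeta'|\ge|\zeta-\zeta'|$ and $\av{\Sigma^2}\ge c$.
\end{proof}

\subsection{Consequences of the thin-shell condition}

For $\omega$ outside the spectrum of $\Sigma$, let
\[
 g_i(\omega)=y_i^*(\Sigma-\omega)^{-1}y_i-\av{\Sigma(\Sigma-\omega)^{-1}}.
\]
Condition (B) says that $g_i(\zeta)\prec N^{-1/2}$. We use the following consequence of the two-constants theorem and Beurling's projection theorem \cite[Chapter~4]{Ran95}. Let $g$ be analytic and bounded by $C$ in a disc of radius $r_0$. Suppose $|g|\le\eps\le1$ on an arc that joins the concentric disc of radius $r$ to the boundary. Then $|g|\le C\eps^{1-C\sqrt{r/r_0}}$ on the smaller disc.

\begin{lemma}\label{lem:continuation}
Suppose $|y_i|\le C$ w.o.p.\ and $g_i(\zeta(z))\prec(N\eta)^{-1/2}$, uniformly in $i$ and $z\in\bD$. Then, uniformly in $i$ and $z\in\bD$,
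\[
 \sup_{|\omega-\zeta|\le(\log N)^{-2}}|g_i(\omega)|\prec N^{-1/2},\qquad\text{and}\qquad \sup_{|\omega-\zeta|\le c}|g_i(\omega)|\le N^{-1/4}\quad\text{w.o.p.}
\]
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, and consider the arc $\{\zeta(E+i\eta'):\min(\frac12,\max(\eta,N^{-\eps}))\le\eta'\le1\}$. By Lemma~\ref{lem:det}(b), it has diameter at least $\frac14$ and comes within $CN^{-\eps/3}$ of $\zeta$. By a net argument, w.o.p.\ $|g_i|\le N^{-1/2+\eps}$ on the arc. Since $\|P\|\le C$, we also have $|g_i|\le C$ on a disc of small fixed radius around $\zeta$. Apply the estimate above, first with $r=(\log N)^{-2}$ and then with $r$ a small constant.
\end{proof}

\begin{lemma}\label{lem:shell}
Assume \textup{(B)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|y_i|\le C$ w.o.p.
\item For $P_1,P_2\in\{P(z),P(z)^*:z\in\bD\}$, we have $y_i^*P_1\Sigma P_2y_i-\av{\Sigma P_1\Sigma P_2}\prec N^{-1/2}$.
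\item $K\le(\log N)^{5/4}\Sigma+(\log N)^{-1/4}I$ w.o.p.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the imaginary part of (B) at $\eta=1$, where $\Im P\ge c$. In particular, Lemma~\ref{lem:continuation} applies.

The expression in (b) is the divided difference of $\omega g_i(\omega)$ at the corresponding points $\zeta_1,\zeta_2$. If $|\zeta_1-\zeta_2|\ge\frac12(\log N)^{-2}$, apply (B) at both points. Otherwise use Lemma~\ref{lem:continuation} and Cauchy's formula.

For (c), parametrize the complement of $[0,\|\Sigma\|]$ by $\omega=\|\Sigma\|(2-t-t^{-1})/4$ with $|t|>1$. The point $\omega_0=-(\log N)^{-3/2}$ corresponds to a real $t_0$ with $t_0-1\asymp(\log N)^{-3/4}$. W.o.p., $|g_i|\le N^{-1/4}$ on a disc of fixed radius around $\zeta(E+i)$. A bounded chain of three-circle estimates then gives $|g_i|\le CN^{-c}$ on $|t|=2$. On $|t|=\sqrt{t_0}$, part (a) gives $|g_i|\le C(\log N)^{3/2}$. Hadamard's three-circle theorem now yields
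\[
 |g_i(\omega_0)|\le C(\log N)^{3/2}e^{-c(\log N)^{1/4}}\le1.
\]
Thus the vectors $\tilde y_i=(\Sigma-\omega_0)^{-1/2}y_i$ satisfy $|\tilde y_i|^2\le C$ w.o.p., and $\sum_i\E\tilde y_i\tilde y_i^*\le I$. The matrix Chernoff bound \cite{Tro12} says that a sum of independent positive semidefinite $n\times n$ matrices of norm at most $C$, with mean at most $I$, has norm above $L\ge1$ with probability at most $n(e/L)^{L/C}$. Apply it to the truncated summands with $L=(\log N)^{5/4}$.
\end{proof}

\subsection{Kernel operators}

Let $\bS$ be the space of complex symmetric $n\times n$ matrices, with inner product $\av{A^*B}$. For $0\le i\le N$, define $V_i,W_i:\bS\to L^2(\mu_i)$ by
\[
 (V_iA)(x)=N^{-1}x^*Ax,\qquad W_iA=V_iA-\av{\Sigma A}.
\]
Then $V_i^*f=\int f(x)xx^*d\mu_i$ and $W_i^*f=V_i^*(f-\int f\,d\mu_i)$. Put
\[
 \cS_i=V_i^*V_i,\qquad \cC_i=W_i^*W_i,\qquad \cS_{\le k}=\frac1N\sum_{i=1}^k\cS_i,\qquad \cC_{\le k}=\frac1N\sum_{i=1}^k\cC_i.
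\]
Since the covariance is common, $\cS_iA=\cC_iA+\av{\Sigma A}\Sigma$ and $\cC_{\le N}=\cC_0$. For an operator $\cX$ on $\bS$, let
\[
 \tn\cX=\max_{i,j}\|V_i\cX V_j^*\|,\qquad\text{so that}\qquad\tn{\cX\cS_l\cX'}\le\tn\cX\,\tn{\cX'}.
\]
For $A,B\in\bS$, let $\cT(A,B)$ be the map $Z\mapsto\frac12(AZB+BZA)$, and write $\cT(A)=\cT(A,A)$. The operator $V_i\cT(A,B)V_j^*$ has kernel $N^{-1}(x^*Ax')(x^*Bx')$.

\begin{lemma}\label{lem:kernel}
Assume \textup{(A)}. The following deterministic bounds hold for all $f$, all $A,B\in\bS$ and all $\ba\in\C^n$:
\begin{gather*}
 \|V_i^*f\|_{\rm op}\prec\|f\|,\qquad\|V_i\|\prec1,\qquad\tn{\cT(A,B)}\prec\|A\|\|B\|,\\
 \tn{\cT(A,B)}\prec N^{-1}\|A\|_F\|B\|_F,\qquad\tn{\cT(A,\ba\ba^\top)}\prec N^{-1}\|A\|\,|\ba|^2.
\end{gather*}
\end{lemma}

\begin{proof}
For each fixed $p$ we have $\int|u^*x|^pd\mu_i\prec|u|^p$. H\"older's inequality gives the first bound, and the next two follow from it. Integrating in $x$ and then in $x'$ shows that $x^*Ax'$ has $L^4$ norm $\prec\|A\|_F$. This bounds the Hilbert--Schmidt norm of the kernel and gives the fourth estimate. For the last one, the bilinear form of the kernel at $(f,f')$ equals $N^{-1}((V_i^*f)\ba)^\top A((V_j^*f')\ba)$.
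\end{proof}

Our kernels have $L^4$ norm at most $N^C$. Deleting a set of measure $N^{-D}$ in either variable therefore changes the operator by at most $N^{C-D/4}$ in norm, so exceptional sets can be ignored in Schur's test. For example, the kernel in \eqref{eq:gamma} has row integrals $N^{-1}x^*P\Sigma P^*x$. Under (A) and (B), Lemma~\ref{lem:shell}(b) and \eqref{eq:chi} thus give
\begin{equation}\label{eq:gamma-lower}
 \gamma\ge\chi-\Op(N^{-1/2}).
\end{equation}

Finally, we recall the matrix Freedman inequality \cite{Tro11}. Let $M_l$ be $d\times d$ martingale differences with $\|M_l\|\le c_0$, and suppose that the conditional expectations of $\|M_l\|^2$ sum to at most $v$. Then $\mathbb P(\|\sum_lM_l\|\ge t)\le2d\exp(-t^2/(2v+2c_0t/3))$. By truncation, if $d\le N^C$ and $M_l$ is a function of $x_1,\dots,x_l$ with $\E_lM_l=0$, then
\begin{equation}\label{eq:freedman}
 \|M_l\|\prec c_l,\quad\E_l\|M_l\|^2\prec v_l\quad\Longrightarrow\quad\Big\|\sum_{l\le k}M_l\Big\|\prec\max_{l\le k}c_l+\Big(\sum_{l\le k}v_l\Big)^{1/2}
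\end{equation}
for deterministic $c_l,v_l\ge N^{-C}$. One may always take $v_l=c_l^2$.

\section{The column flow}\label{sec:flow}

In Sections~\ref{sec:flow}--\ref{sec:suff} we assume (A)--(C). We fix $\nu\in(0,1)$ and take $z$ in
\[
 \widehat\bD=\{z\in\bD:N\eta\rho\ge N^\nu\}.
\]
All estimates are uniform in $z$ and in the time index. Let $K_k=\sum_{i\le k}y_iy_i^*$, and define
\[
 G_k=\big(K_k+(1-\tfrac kN)b\Sigma-z\big)^{-1},\qquad H_k=\big(K_{k-1}+(1-\tfrac kN)b\Sigma-z\big)^{-1},\qquad\Delta_k=G_k-\Pi.
\]
Thus $G_0=\Pi$, $G_N=R$, and $H_k$ depends only on $x_1,\dots,x_{k-1}$. We have
\begin{equation}\label{eq:step}
 H_k-G_{k-1}=\frac bNH_k\Sigma G_{k-1},\qquad G_k=H_k-b_kH_ky_ky_k^*H_k,\qquad b_k:=\frac1{1+y_k^*H_ky_k}.
\end{equation}
The moments of $b_k=1-y_k^*G_ky_k$ are polynomially bounded, since $\|G_k\|\le1/\eta$. With $\delta(x)=N^{-1}x^*\Pi x-s$, condition (B) gives $\delta(x_k)\prec N^{-1/2}$, and
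\begin{equation}\label{eq:denominator}
 b_k^{-1}-b^{-1}=y_k^*\Delta_{k-1}y_k+\delta(x_k)+y_k^*(H_k-G_{k-1})y_k.
\end{equation}

Our control parameters are
\[
 \beta_k=1-\frac kN+\frac\eta{\|\Sigma\|\,|\Im b|},\qquad\Psi_k=(N\beta_k)^{-1/2},\qquad q_k=\frac{\Psi_k^2}\rho.
\]
They satisfy $\beta_{k-1}\asymp\beta_k\le C$, $\Psi_N\asymp\Psi(z)$ and $\Psi_k\le CN^{-\nu/2}\rho$. We often use that $N^{-1}\sum_{l\le k}\beta_l^{-p}$ is $O(\beta_k^{1-p})$ for $p>1$, is $O(\log N)$ for $p=1$, and is $O(1)$ for $p<1$.

For $A\in\{G_k,H_k\}$ and $w\in\C^n$, the Ward identity gives
\begin{equation}\label{eq:ward}
 \Im w^*Aw=\eta|Aw|^2+(1-\tfrac kN)|\Im b|\,|\Sigma^{1/2}Aw|^2\ge\beta_k|\Im b|\,|\Sigma^{1/2}Aw|^2.
\end{equation}
In particular, $\|\Sigma^{1/2}A\Sigma^{1/2}\|\le CNq_k$. To remove the weight, put $h=Aw$ and take the real part of $h^*A^{-1}h=h^*w$. This gives $E|h|^2\le h^*Kh+Ch^*\Sigma h+|h||w|$. On the event of Lemma~\ref{lem:shell}(c), it follows that for all $w$,
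\begin{equation}\label{eq:unweighted}
 |Aw|^2\le C(\log N)^{5/4}|\Sigma^{1/2}Aw|^2+C|w|^2.\qquad\text{Hence, by \eqref{eq:ward},}\quad\|A\|\prec\frac1{\rho\beta_k}=Nq_k.
\end{equation}

For a deterministic real unit vector $U=(u,v)\in\R^{n+N}$, define
\[
 w_k=u+\sum_{i\le k}v_iy_i,\qquad F_k=w_k^*G_kw_k-(1-b)\sum_{i\le k}v_i^2,\qquad\ell_k=y_k^*H_kw_{k-1}.
\]
Then $F_N-F_0=U^*(\cL^{-1}-\cM)U$. If $v=0$, then $F_k-F_0=u^*\Delta_ku$.

\begin{lemma}\label{lem:flow}
Let $k_0\ge0$, and let $k_*$ be the first $k\ge k_0$ with $|F_k-F_0|>\rho$ (infinite if there is none). On the event $\{k_0<l\le k_*\}$, we have $\E_l|\ell_l|^2\le C\Psi_l^2$ and $\ell_l\prec\Psi_l$. Moreover, for $k\ge k_0$,
\[
 F_{k\wedge k_*}-F_{k_0}=-\sum_{k_0<l\le k\wedge k_*}(b_l-b)(\ell_l-v_l)^2+\Op(\Psi_k).
\]
\end{lemma}

\begin{proof}
Write $w=w_{l-1}$. The event $\{k_0<l\le k_*\}$ is determined by $x_1,\dots,x_{l-1}$, and on it $\Im w^*G_{l-1}w\le C\rho$. By \eqref{eq:ward} and \eqref{eq:step}, both $|\Sigma^{1/2}G_{l-1}w|^2$ and $|\Sigma^{1/2}H_lw|^2$ are then at most $C/\beta_l$. This bounds $\E_l|\ell_l|^2$. Since $|w|\le1+\|K\|^{1/2}\prec1$, \eqref{eq:unweighted} and (A) give $\ell_l\prec\Psi_l$.

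By \eqref{eq:step}, we have $w_l^*G_lw_l=w^*H_lw+v_l^2-b_l(\ell_l-v_l)^2$ and
\[
 w^*(H_l-G_{l-1})w=b\,\E_l\ell_l^2+r_l,\qquad r_l=-\frac{b^2}{N^2}w^*H_l\Sigma H_l\Sigma G_{l-1}w=O(q_l\Psi_l^2).
\]
Therefore
\[
 F_l-F_{l-1}=-(b_l-b)(\ell_l-v_l)^2-b(1-\E_l)\ell_l^2+2bv_l\ell_l+r_l.
\]
The two middle terms are martingale differences, because $\E x_l=0$. By \eqref{eq:freedman}, their stopped sum is $\prec(\sum_{l\le k}\Psi_l^4+v_l^2\Psi_l^2)^{1/2}\le C\Psi_k$. The $r_l$ sum to $O(q_k)=O(\Psi_k)$.
\end{proof}

The next estimate loses a power of $\beta_{k_0}/\beta_k$, so we apply it only over short ranges of scales.

\begin{proposition}[Crude propagation]\label{prop:crude}
There is a constant $C_*\ge1$ with the following property. Let $k_0\le k_1$ and $\lambda\ge\Psi_{k_0}$, put $\lambda_k=\lambda(\beta_{k_0}/\beta_k)^{C_*}$, and suppose $\lambda_{k_1}\le N^{-\nu/5}\rho$. If $\Delta_{k_0}=\Oi(\lambda)$, then $\Delta_k=\Oi(\lambda_k)$ for $k_0\le k\le k_1$.
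\end{proposition}

\begin{proof}
Fix $0<\eps<\nu/5$ and let $e_k=N^\eps\lambda_k$. Note that $\Psi_k\le\lambda_k$ and $\sum_{k_0<l\le k}e_l\Psi_l^2\le2e_k/C_*$. Apply Lemma~\ref{lem:flow} to $U=(u,0)$, and apply \eqref{eq:freedman} to $e_l(1-\E_l)|\ell_l|^2$. W.o.p., for all $k_0\le k\le k_1$,
\begin{equation}\label{eq:crude}
 |u^*\Delta_{k\wedge k_*}u|\le\frac{e_k}2+\sum_{k_0<l\le k\wedge k_*}|b_l-b||\ell_l|^2,\qquad\sum_{k_0<l\le k\wedge k_*}e_l|\ell_l|^2\le\frac{C_0}{C_*}e_k,
\end{equation}
where $C_0$ does not depend on $C_*$. These inequalities involve only $x_1,\dots,x_k$. They therefore also hold w.o.p.\ for $u=y_j/|y_j|$ and $k<j$. We work on the event where they hold for the given $u$ and for all these vectors, and where $|y_j|\le C$ and $|\delta(x_j)|\le e_j$ for all $k_0<j\le k_1$.

We show by induction on $j\in(k_0,k_1]$ that $|b_j-b|\le C_1e_j$. Suppose this holds for the earlier indices, and that $C_*\ge2C_0C_1$. Then \eqref{eq:crude} gives $|u^*\Delta_{k\wedge k_*}u|\le e_k<\rho$ for $k<j$, so no stopping occurs before time $j$. Taking $u=y_j/|y_j|$, we get $|y_j^*\Delta_{j-1}y_j|\le Ce_j$. By \eqref{eq:step} and \eqref{eq:ward}, we also get $|y_j^*(H_j-G_{j-1})y_j|\le C\Psi_j^2$. Now \eqref{eq:denominator} gives $|b_j-b|\le C_1e_j$, with a constant $C_1$ that does not depend on $C_*$. Fix $C_1$ in this way and then fix $C_*$. The induction closes, and \eqref{eq:crude} for the given $u$ proves the claim.
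\end{proof}

\section{The two-resolvent estimate}\label{sec:two}

Let $\cT_k=b^2\cT(G_k)$, so that $\cT_0=\cT(P)$. Condition (C) enters the proof of sufficiency only through the next lemma.

\begin{lemma}[Stability]\label{lem:stability}
As an operator on $\bS$, $\|(1-\cC_{\le k}\cT_0)^{-1}\|\prec1$.
\end{lemma}

\begin{proof}
Let $O=\cC_{\le k}^{1/2}$, so that $\|O\|\prec1$. Since $(1-O^2\cT_0)^{-1}=1+O(1-O\cT_0O)^{-1}O\cT_0$, it suffices to bound the real part of the numerical range of $O\cT_0O$.

Take a unit vector $A\in\bS$ and put $B=OA$. Because $O^2\le W_0^*W_0$, we can write $B=V_0^*f$ with $\int f\,d\mu=0$ and $\|f\|\le1$. Work in a real eigenbasis of $\Sigma$, and let $p_\alpha$ be the eigenvalues of $P$. Then
\[
 Q:=\frac1N\sum_{\alpha,\beta}\Re(p_\alpha\bar p_\beta)|B_{\alpha\beta}|^2=\frac1N\iint|x^*Px'|^2\bar f(x)f(x')\,d\mu\,d\mu\le1-\gamma,
\]
and also $Q\le C\av{B^*B}$. We have $\Re(p_\alpha p_\beta)=\Re(p_\alpha\bar p_\beta)-2\Im p_\alpha\Im p_\beta$ and $\Im p_\alpha\ge c\rho$. Hence
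\[
 \Re\av{B^*\cT_0B}\le Q-c\rho^2\av{B^*B}\le(1-c'\rho^2)(1-\gamma).
\]
By (C) and \eqref{eq:gamma-lower}, the right side is at most $1-N^{-\eps}$ for every $\eps>0$ and large $N$.
\end{proof}

For the rest of this section, suppose that for some $k_1\le N$ and some $1\le\Lambda\le N^{\nu/4}$,
\begin{equation}\label{eq:apriori}
 \Delta_k=\Oi(\Lambda\Psi_k)\qquad\text{for all }k\le k_1.
\end{equation}
Put $\kappa_k=\Lambda\Psi_k/\rho\le CN^{-\nu/4}$ and $T_k(x)=N^{-1}x^*\Delta_kx$. All times below are at most $k_1$. From \eqref{eq:apriori}, \eqref{eq:ward} and \eqref{eq:unweighted} we obtain, for deterministic real unit $u$ and $A\in\{G_{k-1},H_k\}$,
\begin{equation}\label{eq:sizes}
 |Au|^2\prec\beta_k^{-1},\qquad\|A\|_F^2\prec N\beta_k^{-1},\qquad\|H_k\Sigma/N\|\prec q_k.
\end{equation}
By \eqref{eq:step}, replacing $H_k$ by $G_{k-1}$ thus costs a relative error $q_k$ in these norms. Independence gives $\|V_i\Delta_k\|\prec\Lambda\Psi_k$ and $T_{k-1}(x_k)\prec\Lambda\Psi_k$. Then \eqref{eq:denominator} gives
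\begin{equation}\label{eq:bk}
 b_k-b=-b^2(T_{k-1}+\delta)(x_k)+\Op(\Lambda^2\Psi_k^2)=\Op(\Lambda\Psi_k).
\end{equation}

\begin{lemma}[Sharp growth rate]\label{lem:sharp}
W.o.p., $\tn{\cT_k}\le(1+N^{-\nu/5})/\beta_k$.
\end{lemma}

\begin{proof}
The kernel of $V_i\cT_kV_j^*$ is symmetric in $x$ and $x'$. By \eqref{eq:ward} and $|\Im b|=|b|^2\Im s$, its absolute integral in $x'$ is
\[
 \frac{|b|^2}N|\Sigma^{1/2}G_kx|^2\le\frac{\Im(s+T_k(x)+\delta(x))}{\beta_k\Im s}.
\]
For $x\sim\mu_i$ independent of $G_k$, the right side is $(1+\Op(\kappa_k))/\beta_k$. By Fubini's theorem, w.o.p.\ the set of $x$ on which it exceeds $(1+\frac12N^{-\nu/5})/\beta_k$ has measure at most $N^{-D}$ under every $\mu_i$. Apply Schur's test.
\end{proof}

We pair this with the following Gr\"onwall inequality. If $\alpha_k\ge0$ and $\varrho_k\ge0$ is nondecreasing, then
\begin{equation}\label{eq:gronwall}
 \alpha_k\le\frac{\varrho_k}{\beta_k}+\sum_{l=1}^k\frac{1+N^{-\nu/5}}{N\beta_{l-1}}\alpha_{l-1}\ \text{ for all }k\le k_1\quad\Longrightarrow\quad\alpha_k\le\frac{C\varrho_k\log N}{\beta_k}.
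\end{equation}
To see this, let $S_k$ denote the sum and put $p=1+N^{-\nu/5}$. Since $1+p/(N\beta_{k-1})\le(\beta_{k-1}/\beta_k)^p$, we have $\beta_k^pS_k\le\beta_{k-1}^pS_{k-1}+C\varrho_k/(N\beta_{k-1})$. Sum over $k$ and use $\beta_k^p\asymp\beta_k$.

\begin{proposition}[Two-resolvent estimate]\label{prop:two}
Under \eqref{eq:apriori},
\[
 \|W_j\cT_kV_i^*\|\prec1+\frac{\kappa_k}{\beta_k},\qquad\|W_j\cT_k\Sigma\|\prec\frac{\kappa_k}{\beta_k}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the Riccati equation.} We claim that
\begin{equation}\label{eq:riccati}
 \cT_k=\cT_0+\frac1N\sum_{l=1}^k\cT_{l-1}\cS_l\cT_{l-1}+\cN_k,\qquad\tn{\cN_k}\prec\frac{\kappa_k}{\beta_k}.
\end{equation}
Write $H=H_l$ and $\ba=Hy_l$, so that $|\ba|^2\prec1/\beta_l$ by (A) and \eqref{eq:sizes}. Lemma~\ref{lem:kernel} and \eqref{eq:unweighted} give
\begin{equation}\label{eq:increments}
 \tn{\cT(H,\ba\ba^\top)}\prec\frac1{N\rho\beta_l^2},\qquad\tn{\cT(\ba\ba^\top)}\prec\frac1{N\beta_l^2}.
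\end{equation}
We have $\E_l\ba\ba^\top=H\Sigma H/N$. Thus \eqref{eq:step}, \eqref{eq:sizes} and Lemma~\ref{lem:kernel} give, with errors measured in $\tn\cdot$,
\begin{align*}
 \cT(G_l)-\cT(H)&=-2b_l\cT(H,\ba\ba^\top)+b_l^2\cT(\ba\ba^\top),\\
 \cT(H)-\cT(G_{l-1})&=2b\,\E_l\cT(H,\ba\ba^\top)+\Op(q_l^2/\beta_l).
\end{align*}
Also $\E_l\cT(\ba\ba^\top)=N^{-1}\cT(H)\cS_l\cT(H)$, and $\tn{\cT(H)-\cT(G_{l-1})}\prec q_l/\beta_l$. Replacing $b_l$ by $b$ with the help of \eqref{eq:bk}, we find
\[
 \cT_l-\cT_{l-1}=\frac1N\cT_{l-1}\cS_l\cT_{l-1}+(1-\E_l)\big[b^4\cT(\ba\ba^\top)-2b^3\cT(H,\ba\ba^\top)\big]+\Op\Big(\frac{\kappa_l}{N\beta_l^2}\Big).
\]
The last terms sum to $\Op(\kappa_k/\beta_k)$. For each $i,j$, the martingale terms placed between $V_i$ and $V_j^*$ act between fixed spaces of dimension at most $n^2$. By \eqref{eq:freedman} and \eqref{eq:increments}, their sum is $\prec\rho^{-1}(N\beta_k^3)^{-1/2}\le\kappa_k/\beta_k$. This proves \eqref{eq:riccati}.

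\emph{Step 2: linearization.} Let $\cX_k=\cT_k(1-\cS_{\le k}\cT_0)-\cT_0$, and let $\mathcal Z_k=\cT_k-\cN_k$. By \eqref{eq:riccati},
\[
 \mathcal Z_l(1-\cS_{\le l}\cT_0)-\mathcal Z_{l-1}(1-\cS_{\le l-1}\cT_0)=\frac1N\cT_{l-1}\cS_l\cX_{l-1}+\frac1N(\cT_{l-1}-\mathcal Z_l)\cS_l\cT_0.
\]
Here $\cT_{l-1}-\mathcal Z_l=\cN_{l-1}-N^{-1}\cT_{l-1}\cS_l\cT_{l-1}=\Op(\kappa_l/\beta_l)$ and $\tn{\cT_0}\prec1$. Summing over $l$ gives
\[
 \cX_k=\frac1N\sum_{l=1}^k\cT_{l-1}\cS_l\cX_{l-1}+\Op(\kappa_k/\beta_k).
\]
Lemma~\ref{lem:sharp} and \eqref{eq:gronwall} now yield $\tn{\cX_k}\prec\kappa_k/\beta_k$.

\emph{Step 3: mean-zero functions.} Let $A=W_j^*f$ with $\|f\|\le1$, and put $A'=(1-\cC_{\le k}\cT_0)^{-1}A$. The following bounds hold for all such $f$ at once. By Lemma~\ref{lem:stability},
\[
 A'=W_j^*f+\frac1N\sum_{l\le k}W_l^*f_l,\qquad f_l=W_l\cT_0A',\qquad\|f_l\|\prec1.
\]
It follows that $\|V_i\cX_kA'\|\prec\kappa_k/\beta_k$ and $\|V_i\cT_0A'\|\prec1$. Each $\cT_k$ is symmetric for the bilinear form $\av{AB}$, and $\|W_l\cT_0\Sigma\|\prec N^{-1/2}$ by Lemma~\ref{lem:shell}(b). Hence $\av{\Sigma\cT_0A'}\prec N^{-1/2}$. Since $(1-\cS_{\le k}\cT_0)A'=A-\frac kN\av{\Sigma\cT_0A'}\Sigma$, we get
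\[
 \cT_kA=\cT_0A'+\cX_kA'+\tfrac kN\av{\Sigma\cT_0A'}\,\cT_k\Sigma.
\]
As $\Sigma=V_j^*1$, Lemma~\ref{lem:sharp} gives $\|V_i\cT_k\Sigma\|\prec1/\beta_k$. Using $N^{-1/2}\le C\kappa_k$, we conclude that $\|V_i\cT_kA\|\prec1+\kappa_k/\beta_k$ and $|\av{\Sigma\cT_kA}|\prec\kappa_k/\beta_k$. The symmetry of $\cT_k$ turns these into the two claims.
\end{proof}

\section{Proof of sufficiency}\label{sec:suff}

\begin{proposition}[Self-improvement]\label{prop:improve}
Under \eqref{eq:apriori}, for all $k\le k_1$,
\[
 \Delta_k=\Oi\big(\Psi_k+\Lambda N^{-1/2}+\Lambda^2q_k\big).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:flow} with $k_0=0$ and $U=(u,0)$. By \eqref{eq:apriori}, w.o.p.\ no stopping occurs. Inserting \eqref{eq:bk} gives
\[
 u^*\Delta_ku=b^2\sum_{l\le k}T_{l-1}(x_l)\ell_l^2+\Op(\Psi_k+\Lambda^2\Psi_k^2).
\]
By \eqref{eq:freedman}, replacing each summand by its $\E_l$-expectation costs $\Op(\Lambda\Psi_k^2)$. Replacing $H_l$ by $G_{l-1}$ in $\ell_l$ costs $\Op(\Lambda\Psi_kq_k)$. Therefore
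\begin{equation}\label{eq:duhamel}
 \Delta_k=\frac1N\sum_{l=1}^k\cT_{l-1}\cS_l\Delta_{l-1}+\Oi(\Psi_k+\Lambda^2q_k).
\end{equation}
We split $V_i\Delta_k=W_i\Delta_k+\varphi_k$, where $\varphi_k=\av{\Sigma\Delta_k}$, and estimate the two parts separately.

\emph{The mean-zero part.} Apply $W_i$ to \eqref{eq:duhamel}. Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:W}
 \|W_i\Delta_k\|\prec\Psi_k+\Lambda^2q_k+\frac1N\sum_{l\le k}\Big(1+\frac{\kappa_l}{\beta_l}\Big)\Lambda\Psi_l\prec\Psi_k+\Lambda N^{-1/2}+\Lambda^2q_k.
\end{equation}

\emph{The mean.} Let $h(x)=N^{-1}x^*G_{l-1}\Sigma G_{l-1}x$. Then $h(x_l)\prec1/\beta_l$. Its mean under $\mu_l$ is $\bar h=b^{-2}\av{\Sigma\cT_{l-1}\Sigma}$, and $\|h-\bar h\|\prec\kappa_l/\beta_l$ in $L^2(\mu_l)$ by Proposition~\ref{prop:two}. From \eqref{eq:step}, \eqref{eq:sizes} and \eqref{eq:bk},
\begin{align*}
 \varphi_l-\varphi_{l-1}&=-\frac{b_l}Ny_l^*H_l\Sigma H_ly_l+\frac bN\av{\Sigma H_l\Sigma G_{l-1}}\\
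 &=\frac1N\big[b^2(T_{l-1}+\delta)h-b(h-\bar h)\big](x_l)+\Op\Big(\frac{\Lambda^2q_l}{N\beta_l}\Big).
\end{align*}
The function $T_{l-1}+\delta$ has mean $\varphi_{l-1}$, and its covariance with $h$ is $\prec\Lambda\Psi_l\kappa_l/\beta_l=\Lambda^2q_l/\beta_l$. So the $\E_l$-expectation of the main term is $N^{-1}\av{\Sigma\cT_{l-1}\Sigma}\varphi_{l-1}$, up to an error of the size already displayed.

The centered main term is $\prec\Psi_l^2$ and has conditional variance $\prec\kappa_l^2\Psi_l^4$. By \eqref{eq:freedman}, these martingale differences sum to $\Op(\Psi_k^2+\kappa_k\Psi_k)=\Op(\Lambda q_k)$. Since $|\av{\Sigma\cT_{l-1}\Sigma}|\le\tn{\cT_{l-1}}$, we arrive at
\[
 |\varphi_k|\le\frac1N\sum_{l=1}^k\tn{\cT_{l-1}}\,|\varphi_{l-1}|+\Op\Big(\frac{\Lambda^2}{N\rho\beta_k}\Big).
\]
Lemma~\ref{lem:sharp} and \eqref{eq:gronwall} give $\varphi_k\prec\Lambda^2q_k$.

Thus $\|V_i\Delta_k\|$ also obeys the bound in \eqref{eq:W}. By Lemma~\ref{lem:kernel} and \eqref{eq:sizes},
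\[
 N^{-1}|u^*(\cT_{l-1}\cS_l\Delta_{l-1})u|\prec\Psi_l^2\|V_l\Delta_{l-1}\|.
\]
Since $\sum_l\Psi_l^2\le C\log N$, the claim follows from \eqref{eq:duhamel}.
\end{proof}

\begin{proof}[Proof that \textup{(A)--(C)} imply \eqref{eq:law}]
Fix $a>0$ with $(C_*+1)a\le\nu/4$, and put $\Lambda_0=N^{C_*a}$. For $j\ge0$, let $n_j$ be the largest $k\le N$ with $\beta_k\ge N^{-a-ja/(2C_*)}$. We show by induction on $j$ that
\[
 \Delta_k=\Oi(\Lambda_0\Psi_k)\qquad\text{for all }k\le n_j.
\]
For $j=0$, this is Proposition~\ref{prop:crude} started from $\Delta_0=0$ with $\lambda=\Psi_0$. Suppose it holds for $j$, and $n_j<N$. Proposition~\ref{prop:crude}, started at time $n_j$, gives \eqref{eq:apriori} up to time $n_{j+1}$ with $\Lambda=\Lambda_0N^{a/2}\le N^{\nu/4}$. For $k>n_j$ we have $\beta_k<N^{-a}$, so $\Lambda N^{-1/2}\le\Lambda_0\Psi_k$. Also $\Lambda^2q_k\le C\Psi_k$. Proposition~\ref{prop:improve} therefore proves the claim for $j+1$.

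After a bounded number of steps, $n_j=N$. As $a$ is arbitrarily small, $\Delta_k=\Oi(\Psi_k)$ for all $k\le N$. Then \eqref{eq:bk} gives $b_k-b\prec\Psi_N$. For any real unit vector $U$, Lemma~\ref{lem:flow} with $k_0=0$ gives $F_{N\wedge k_*}-F_0\prec\Psi_N$. Since $\Psi_N\le CN^{-\nu/2}\rho$, w.o.p.\ no stopping occurs. This proves \eqref{eq:law} on $\widehat\bD$ for real $U=U'$.

Now let $z\in\bD\setminus\widehat\bD$. Since $\rho\asymp1$ at height one, there is a point $z'=E+i\eta'\in\bD$ with $\eta'>\eta$ and $N\eta'\rho'=N^\nu$. The functions $U^*\cL^{-1}U=w_N^*Rw_N-|v|^2$ and $U^*\cM U$ are analytic on $\C^+$ with nonnegative imaginary part. By the Herglotz representation, any such function $F$ satisfies
\[
 |F(z)-F(z')|\le\frac{\eta'}\eta\Im F(z').
\]
At $z'$, both imaginary parts and the difference of the two functions are $\prec\rho'$. Hence
\[
 |U^*(\cL(z)^{-1}-\cM(z))U|\prec\frac{\eta'\rho'}\eta=\frac{N^\nu}{N\eta}\le N^\nu\Psi(z).
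\]
Since $\nu$ is arbitrarily small, the law holds on $\bD$. Polarization gives general $U,U'$. Finally, w.o.p.\ all the functions involved are $N^C$-Lipschitz in $z$, so a net argument gives the simultaneous bound.
\end{proof}

\section{Proof of necessity}\label{sec:nec}

In this section we assume \eqref{eq:law}. Write $\Delta=R-\Pi$ and
\[
 R^{(i)}=(K-y_iy_i^*-z)^{-1},\qquad\Delta^{(i)}=R^{(i)}-\Pi,\qquad\tilde b_i=\frac1{1+y_i^*R^{(i)}y_i}=1-y_i^*Ry_i.
\]

\subsection{Linear marginals and thin shell}

The lower right and off-diagonal blocks of \eqref{eq:law} give $\tilde b_i-b\prec\Psi$ and $u^*Ry_i\prec\Psi$. Since $R^{(i)}-R=\tilde b_i^{-1}Ry_iy_i^*R$, it follows that $\Delta^{(i)}=\Oi(\Psi)$. By independence,
\[
 \delta(x_i)=\tilde b_i^{-1}-b^{-1}-y_i^*\Delta^{(i)}y_i\prec\Psi\,(1+|y_i|^2).
\]
At $\eta=1$ we have $\Im\Pi\ge c$, so the imaginary part of this estimate gives $|y_i|\le C$ w.o.p. Consequently $g_i(\zeta)=b\,\delta(x_i)\prec\Psi\le C(N\eta)^{-1/2}$ on $\bD$, and Lemma~\ref{lem:continuation} yields (B).

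Again at $\eta=1$, the identity $Ry_i=\tilde b_iR^{(i)}y_i$ gives
\[
 u^*\Pi y_i=\tilde b_i^{-1}u^*Ry_i-u^*\Delta^{(i)}y_i\prec N^{-1/2}.
\]
As $\Pi^{-1}$ is bounded, (A) follows.

\subsection{The gap}

Let $\cK(A,B)=V_0\cT(A,B)V_0^*$, and let $\cK_z=\cK(P,P)$. This is the operator on $L^2(\mu)$ with kernel $N^{-1}(x^*Px')^2$.

\begin{lemma}\label{lem:test}
Uniformly in $z\in\bD$ and in real $f$ with $\int f\,d\mu=0$ and $\|f\|=1$,
\[
 N^{-1/2}\Big|\int f\,\cK_zf\,d\mu\Big|\prec\|f-\cK_zf\|\,\Psi+\Psi^2.
\]
\end{lemma}

\begin{proof}
Let $B=V_0^*f$ and $\psi(x)=(\cK_zf)(x)=N^{-1}x^*PBPx$. Then $\|B\|\prec1$ and $\psi(x_i)\prec1$. From $\Delta=-R(K-b\Sigma)\Pi$, we get
\[
 \av{B\Delta}=-\frac1N\sum_i\tilde b_i\,y_i^*\Pi BR^{(i)}y_i+b\av{\Sigma\Pi BR}.
\]
Expanding $\tilde b_i$ around $b$, the $i$th summand equals $b^{-1}\psi(x_i)+Z_i+\Op(\Psi^2)$, where
\[
 Z_i=b\,y_i^*\Pi B\Delta^{(i)}y_i-\big(y_i^*\Delta^{(i)}y_i+\delta(x_i)\big)\psi(x_i)\prec\Psi.
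\]
Up to a deterministic constant, $\E_iZ_i=b\av{\Sigma\Pi B\Delta^{(i)}}-\av{(V_i^*\psi)\Delta^{(i)}}$. Replacing $\Delta^{(i)}$ by $\Delta$ here costs $\Op(|Ry_i|^2/N)=\Op(\Psi^2)$. Since $N^{-1}\sum_iV_i^*\psi=V_0^*\psi$, we obtain
\begin{equation}\label{eq:static}
 \av{(V_0^*(f-\psi))\Delta}=-\frac1N\sum_i(1-\E_i)\big[b^{-1}\psi(x_i)+Z_i\big]+\text{const}+\Op(\Psi^2).
\end{equation}
The left side is $\prec\|f-\psi\|\Psi$. This follows from Lemma~\ref{lem:kernel} and from \eqref{eq:law} applied to the singular vectors of $V_0^*(f-\psi)$.

Multiply \eqref{eq:static} by $\Xi=N^{-1/2}\sum_j(1-\E_j)f(x_j)$ and take expectations. We have $\E\Xi=0$ and $\E\Xi^2\le1$, so the constant drops out and the errors keep their size. In $\E[\Xi(1-\E_i)Z_i]$ only the term $j=i$ survives, and the average of these terms over $i$ is $\prec N^{-1/2}\Psi\le C\Psi^2$. Finally, $\psi$ has the same mean under every $\mu_i$, so its contribution is exactly $-b^{-1}N^{-1/2}\int f\psi\,d\mu$.
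\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Suppose that (C) fails. Then, for some $a\in(0,\frac14)$ and along a subsequence of $N$, there is $z\in\bD$ with $\gamma(z)+\rho\le N^{-a}$. By \eqref{eq:gamma-lower}, $\chi+\rho\le CN^{-a}$. Hence $\eta\le CN^{-2a}$ and $\av{\Sigma P\Sigma P}=1+O(N^{-a})$. Choose a real mean-zero $f$ of norm one for which the form in \eqref{eq:gamma} is at least $1-2N^{-a}$. We contradict Lemma~\ref{lem:test} at the higher point
\[
 z'=E+i\eta'\in\bD,\qquad\eta'=N^{-a/10}.
\]

\emph{Step 1: the deterministic quantities at $z'$.} Let $d=|\zeta'-\zeta|$. Since $\Im\zeta'\ge\eta'$ and $\Im\zeta\le CN^{-a}$, we have $d\ge\frac12\Im\zeta'$. Lemma~\ref{lem:det}(b) gives
\begin{equation}\label{eq:theta}
 |\theta|\le\eta'/d\le2\chi',\qquad d^2\le C\Re\theta\le C\chi'.
\end{equation}
It also gives $\chi'\le2\eta'/d$, while \eqref{eq:chi} gives $\chi'\le\chi+Cd\le Cd$. Therefore
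\begin{equation}\label{eq:chi-range}
 c\eta'\le\chi'\le C\sqrt{\eta'},\qquad\Psi(z')\asymp(N\chi')^{-1/2}.
\end{equation}

\emph{Step 2: $f$ is almost invariant under $\cK_{z'}$.} Let $\Omega$ be the set of $x$ such that $|x|^2\le CN$ and the four forms $N^{-1}x^*Ax$, for $A\in\{P\Sigma P,\,P\Sigma P^*,\,P\Sigma P',\,P'\Sigma P'^*\}$, are within $N^{-1/4}$ of their means. By Lemma~\ref{lem:shell}, $\mu(\Omega^c)=O(N^{-D})$ for every $D$. Expanding the square gives
\[
 0\le\frac1{2N}\iint_{\Omega\times\Omega}|x^*Px'|^2(f(x)-f(x'))^2\,d\mu\,d\mu\le(1+N^{-1/4})\|f1_\Omega\|^2-1+3N^{-a}\le CN^{-a}.
\]
In particular, $\|f1_{\Omega^c}\|^2\le CN^{-a}$. For $P_1\in\{P,P'\}$ and $x\in\Omega$, consider
\[
 \frac1N\int_\Omega(x^*Px')(x^*P_1x')(f(x')-f(x))\,d\mu(x').
\]
We have $N^{-1}\int|x^*P_1x'|^2d\mu(x')\le2$ on $\Omega$. By Cauchy--Schwarz and the previous display, this function of $x$ therefore has norm at most $CN^{-a/2}$ in $L^2(\Omega,\mu)$. The row integrals of $\cK(P,P_1)$ are $N^{-1}x^*P\Sigma P_1x$, and $\|\cK(P,P_1)\|\prec1$. We conclude that
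\[
 \|\cK(P,P_1)f-\av{\Sigma P\Sigma P_1}f\|\prec N^{-a/2}.
\]
Now use the identity
\[
 \cK_{z'}=2\cK(P,P')-\cK(P,P)+\cK(P'-P,P'-P).
\]
The last operator has norm $\prec d^2$ by Lemma~\ref{lem:kernel}. Together with \eqref{eq:theta}, this gives
\[
 \|f-\cK_{z'}f\|\prec|\theta|+d^2+N^{-a/2}\prec\chi'+N^{-a/2}.
\]

\emph{Step 3: conclusion.} The last bound and \eqref{eq:chi-range} show that $\int f\,\cK_{z'}f\,d\mu\to1$. Lemma~\ref{lem:test} at $z'$ then reads
\[
 1\prec\sqrt{\chi'}+\frac{N^{-a/2}}{\sqrt{\chi'}}+\frac{N^{-1/2}}{\chi'}.
\]
By \eqref{eq:chi-range}, the right side is $O(N^{-a/40})$, which is a contradiction. Thus (C) holds, and Theorem~\ref{thm:main} is proved.
\end{proof}

\end{document}
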